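# A short proof of the cardinality–weight theorem for minimal abelian groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dikranjan, Giordano Bruno and Shakhmatov proved that the weight of an infinite minimal abelian group $G$ is the supremum of countably many cardinals $\sigma_n$ with $2^{\sigma_n}\le |G|$. Their proof quotes the Prodanov–Stoyanov precompactness theorem and two theorems on essential subgroups. We give a short proof that quotes none of these. It includes a short proof of the precompactness theorem itself. We also shorten their construction of minimal pseudocompact topologies on free abelian groups.

## 1. Introduction

Topological groups are Hausdorff unless stated otherwise. A topological group is *minimal* if it has no strictly coarser Hausdorff group topology. We write $w(G)$ for the weight of $G$, $F_\kappa$ for the free abelian group of rank $\kappa$, and $\mathfrak c=2^\omega$.

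The main theorem of [DGS], its Theorem 2.1, is the following. It strengthens a theorem of Stoyanov [S] and was later extended to certain locally minimal groups [DS].

**Theorem A.** *For every infinite minimal abelian group $G$ there are cardinals $\sigma_n$ $(n\in\mathbb N)$ such that*
$$w(G)=\sup_n\sigma_n\qquad\text{and}\qquad \sup_n2^{\sigma_n}\le |G|\le 2^{w(G)}.$$

Its principal application is the following [DGS, Theorems 2.8 and 2.10].

**Theorem B.** *Let $\kappa$ be infinite, and let $F_\kappa$ admit a minimal group topology of uncountable weight $\sigma$. Suppose that $F_\kappa$ admits a pseudocompact group topology, or that $\sigma$ is not a strong limit. Then $F_\kappa$ admits a zero-dimensional minimal pseudocompact group topology of weight $\sigma$.*

If $\kappa>\mathfrak c$, the weight is automatically uncountable. In that case $F_\kappa$ has a (zero-dimensional) minimal pseudocompact group topology if and only if it has both a minimal and a pseudocompact group topology.

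### Previous proofs

The simplest earlier proof of Theorem A that I know is the one in [DGS]. Its work is done by two quoted ingredients.

1. **Minimal abelian groups are precompact.** This is due to Prodanov and Stoyanov [PS]; see [DPS, Theorem 2.7.7]. Banakh [B] derives it from a stronger theorem, following the lines of [DPS]. His argument passes to complete groups, analyses their topological $p$-components, and applies a construction of coarser topologies several times.
2. **Lower bounds for the size of dense essential subgroups** [BD, Theorems 3.12 and 3.14]. These are expressed through the connected component of the completion and the pro-$p$ factors of the quotient by it.

### What is new

The theorems are known. The contribution is three simplifications of their proofs.

* **Precompactness (§2).** The construction of a coarser topology is used once, on the given group. No completion, reduction to countable subgroups, or $p$-components are needed. The new ingredient that permits this is the choice of a least integer in Step 1. The selection of a sequence by an invariant measure and the form of the coarser topology are adapted from [B, §3], which follows [DPS, Lemma 2.7.3].
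* **Counting (§3).** The second ingredient is replaced by a count of lines through the origin and an elementary dichotomy for the dual group. A reader who grants precompactness, as [DGS] does, needs only §3 for Theorem A.
* **Free groups (§4).** One greedy choice of an independent set and a short cardinal computation replace the machinery of [DGS, §§3–6].

### Classical tools

We use Pontryagin duality and basic abelian group theory [HR, Fu]. In particular, if an infinite abelian group $G$ is dense in a compact group $K$, then $w(G)=w(K)=|\widehat K|$. We write $C^{(\tau)}$ for the direct sum of $\tau$ copies of $C$, and $\mathbb Z_p$ for the $p$-adic integers. For a subset $E$ of a group, $E^{[r]}=E+\dots+E$ with $r$ summands, whereas $kG=\{kx:x\in G\}$.

A *Bohr set* in an abstract abelian group $H$ is a set
$$\{x\in H:|\chi_j(x)-1|<\varepsilon\text{ for }j=1,\dots,s\},$$
where $\varepsilon>0$ and the $\chi_j$ are homomorphisms to the unit circle. Bohr sets form a base at $0$ for a group topology. Since characters extend, every Bohr set of a subgroup is the trace of a Bohr set of the whole group.

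Theorem A needs only two further facts. Both concern abstract groups, and the earlier proof of precompactness in [B] uses both.

**Amenability** [HR, §17]. Every abelian group has a translation-invariant, finitely additive probability measure defined on all its subsets.

**Følner's theorem** ([Fø]; see [DPS, 1.4.3]). There is an absolute constant $r$ such that, whenever finitely many translates of a symmetric set $E$ cover an abelian group, $E^{[r]}$ contains a Bohr set. (One can take $r=16$.)

## 2. Precompactness

**Proposition 1** (Prodanov–Stoyanov). *Every minimal abelian group $G$ is precompact.*

*Proof.* "Neighbourhood" means symmetric neighbourhood of $0$ in $G$. A set is *$T$-bounded* if finitely many translates of $T$ cover it.

Call an integer $d\ge0$ *good* if there is a neighbourhood $V_d$ such that
$$kG\text{ is not }(V_d+V_d+dG)\text{-bounded for any }k\in\mathbb Z\setminus d\mathbb Z. \tag{1}$$
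Fix such a $V_d$ for each good $d$.

**Step 1. For every neighbourhood $U$ there is a good $d$ such that $dG$ is $(U+U)$-bounded.**

If no $kG$ with $k\ge1$ is $U$-bounded, then $d=0$ works.

Otherwise, let $d\ge1$ be the least integer such that $dG$ is $(U+W)$-bounded for every neighbourhood $W$. There is then a neighbourhood $V$ such that none of the finitely many groups $kG$ with $0<k<d$ is $(U+V^{[3]})$-bounded. Since $dG$ is $(U+V)$-bounded, none of them is $(V+V+dG)$-bounded. This last property depends only on $k$ modulo $d$, so $d$ is good.

It now suffices to prove that **the only good integer is $1$**.

**Step 2. A sequence that is independent modulo every good integer.**

Let $A=\bigoplus_{i\ge1}\mathbb Ze_i$, and for $m\ge1$ put
$$A_m=\Big\{z\in A:\sum_i\frac{|z_i|}{i}<\frac1m\Big\}.$$
Then $A_{2m}+A_{2m}\subseteq A_m$. Every $z\in A_m$ satisfies $|z_i|\le i$ for all $i$, and $z_i=0$ for $i\le m$. We construct $x_1,x_2,\ldots\in G$ so that the homomorphism $f(z)=\sum z_ix_i$ satisfies
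$$d\text{ good},\quad z\in A_{d+1},\quad f(z)\in V_d\quad\Longrightarrow\quad z\in dA. \tag{2}$$

Fix an invariant finitely additive probability measure on $G$. For good $d$, $k\notin d\mathbb Z$ and $a\in G$, put
$$E(d,k,a)=\{x\in G:kx\in a+V_d+dG\}.$$
By (1) we can choose $y_1,y_2,\dots$ recursively with $k(y_i-y_j)\notin V_d+V_d+dG$ for $i\ne j$. The translates $y_i+E(d,k,a)$ are pairwise disjoint, so $E(d,k,a)$ has measure zero.

We may therefore choose $x_n$ outside the finitely many sets $E(d,k,a)$ for which
$$d\le n,\qquad |k|\le n,\qquad a=\sum_{i<n}a_ix_i\ \text{ with integers }|a_i|\le i.$$
Suppose that $z$ violates (2), and let $n$ be the last index with $z_n\notin d\mathbb Z$. Then $n>d$, and
$$z_nx_n\in-\sum_{i<n}z_ix_i+V_d+dG.$$
This contradicts the choice of $x_n$, so (2) holds.

**Step 3. A coarser Hausdorff topology.**

Consider the sets
$$W+\big(B\cap f(A_m)\big), \tag{3}$$
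where $W$ is a neighbourhood, $B$ is a Bohr set of the abstract group $G$, and $m\ge1$. They are symmetric and form a filter base, and each contains $O+O$ for another such set $O$. So they form a base at $0$ for a group topology coarser than the given one. To see that it is Hausdorff, let $g$ belong to all the sets (3).

Given a neighbourhood $U$, take $d$ from Step 1. Cover $dG$ by finitely many translates of $U+U$, and pick a point of $dG$ in each translate that meets it. The translates of $dG\cap U^{[4]}$ by these points cover $dG$. Følner's theorem in $dG$ gives a Bohr set $B$ of $G$ with
$$B\cap dG\subseteq U^{[4r]}.$$

Choose a neighbourhood $W\subseteq U$ with $W+W\subseteq V_d$, and write
$$g=w+f(z),\qquad w\in W,\quad z\in A_{2d+2},\quad f(z)\in B.$$
Next choose $m\ge2d+2$ beyond the support of $z$, and write
$$g=w'+f(z'),\qquad w'\in W,\quad z'\in A_m.$$
Then $z-z'\in A_{d+1}$ and $f(z-z')=w'-w\in V_d$. By (2), $z-z'\in dA$. The supports of $z$ and $z'$ are disjoint, so $z\in dA$. Hence $f(z)\in B\cap dG$, and $g\in U^{[4r+1]}$. As $U$ was arbitrary, $g=0$.

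**Step 4. Minimality.**

By minimality, the sets (3) form a base at $0$ for the given topology. Let $d$ be good. Then $B\cap f(A_m)\subseteq V_d$ for some Bohr set $B$ and some $m\ge d+1$.

The pigeonhole principle, applied to the finitely many characters defining $B$, gives distinct $i,j>2m$ with $x_i-x_j\in B$. Thus $e_i-e_j\in A_m$ and $f(e_i-e_j)\in V_d$. By (2), $e_i-e_j\in dA$, which forces $d=1$. ∎

## 3. Proof of Theorem A

Let $G$ be an infinite minimal abelian group. Its completion $K$ is compact by Proposition 1. Put $X=\widehat K$ and $\sigma=|X|=w(G)$.

We recall why $G$ is *essential* in $K$, meaning that it meets every nonzero closed subgroup nontrivially. If $N$ is a closed subgroup with $N\cap G=0$, minimality makes $G\to K/N$ a topological embedding. A net in $G$ converging to $x\in N$ tends to $0$ in $K/N$, hence also in $G$. So $x=0$.

**Lemma 2.** *Let $p$ be a prime. If $X$ maps onto $(\mathbb Z/p)^{(\tau)}$ or onto $\mathbb Z(p^\infty)^{(\tau)}$, then $2^\tau\le|G|$.*

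*Proof.* We may assume that $\tau$ is infinite. By duality, $K$ contains a closed copy of $R^\tau\cong R\times R^\tau$, where $R$ is $\mathbb Z/p$ or $\mathbb Z_p$. The $2^\tau$ lines
$$\{(t,ta):t\in R\},\qquad a\in R^\tau,$$
are nonzero closed subgroups. Any two meet only in $0$, because $R$ is an integral domain. Each contains a nonzero element of $G$. ∎

*Proof of Theorem A.* The bound $|G|\le2^\sigma$ holds in every Hausdorff space of weight $\sigma$. If $\sigma=\omega$, take $\sigma_n=n$. Assume now that $\sigma>\omega$.

Let $\rho_p$ be the dimension of $X/pX$ over $\mathbb Z/p$. By Lemma 2, $2^{\rho_p}\le|G|$. So we are done if $\sup_p\rho_p=\sigma$.

Otherwise, lift a basis of each $X/pX$ to $X$, and let $Y$ be the subgroup generated by all these lifts. Then $|Y|\le\omega+\sup_p\rho_p<\sigma$, and $X=Y+pX$ for every prime $p$. Hence $X/Y$ is divisible of cardinality $\sigma$, so
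$$X/Y\cong\mathbb Q^{(\tau_0)}\oplus\bigoplus_p\mathbb Z(p^\infty)^{(\tau_p)},\qquad \sup\{\tau_0,\tau_2,\tau_3,\tau_5,\dots\}=\sigma.$$
Lemma 2 gives $2^{\tau_p}\le|G|$ for every prime $p$. It also gives $2^{\tau_0}\le|G|$, because $\mathbb Q$ maps onto $\mathbb Z(2^\infty)$. These cardinals form the required sequence. ∎

## 4. Free abelian groups

A subset of a space is *$G_\delta$-dense* if it meets every nonempty $G_\delta$-set. In this section we also use the classical theorem of Comfort and Ross [CR]. It says that pseudocompact groups are precompact, and that a dense subgroup $H$ of a compact group $K$ is pseudocompact if and only if it is $G_\delta$-dense. In that case $K=\beta H$.

The next lemma takes two ideas from [DGS, §§5–6]: using $\omega_1$ spare coordinates, and enlarging a free subgroup to make it essential.

**Lemma 3.** *Let $K$ be a compact torsion-free abelian group topologically isomorphic to $K^{\omega_1}$, and let $\omega_1\le\kappa\le|K|$. Let $D,S\subseteq K$ have size at most $\kappa$. Suppose that $D$ is $G_\delta$-dense and that $S$ contains a nonzero element of every nonzero closed subgroup. Then $K$ has a dense minimal pseudocompact subgroup isomorphic to $F_\kappa$.*

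*Proof.* Write $K=\prod_{\beta<\omega_1}N_\beta$ with $N_\beta\cong K$, and regard the factors as subgroups. A $G_\delta$-set containing a point $x$ contains $x+N_\beta$ for all but countably many $\beta$. So any set meeting all the cosets $x+N_\beta$, for $x\in D$ and $\beta<\omega_1$, is $G_\delta$-dense.

List these cosets, with repetitions allowed, as $(C_\alpha)_{\alpha<\kappa}$. Recursively choose $y_\alpha\in C_\alpha$ with no positive multiple in $\langle y_\gamma:\gamma<\alpha\rangle$. This is possible because $|C_\alpha|\ge\kappa$, while torsion-freeness ensures that at most $|\alpha|+\omega<\kappa$ points are excluded.

Extend the independent set $Y=\{y_\alpha:\alpha<\kappa\}$ to a maximal independent subset of $Y\cup S$, and let $F$ be the group it generates. Then $F\cong F_\kappa$, and $F$ is $G_\delta$-dense, hence pseudocompact. Each element of $S$ has a positive multiple in $F$, so $F$ is essential in $K$.

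Minimality follows by the usual argument. A coarser Hausdorff group topology on $F$ has a completion $K'$, and the identity of $F$ extends to a continuous homomorphism $K\to K'$. Its kernel meets $F$ trivially, so it is zero. By compactness the homomorphism is an embedding, and the two topologies on $F$ agree. ∎

*Proof of Theorem B.* Theorem A gives cardinals $\sigma_p$, which we index by the primes, with
$$\sup_p\sigma_p=\sigma,\qquad 2^{\sigma_p}\le\kappa\le2^\sigma.$$
Some $\sigma_p$ is uncountable, so we may replace every countable one by $\omega_1$. Put
$$K=\prod_p\mathbb Z_p^{\sigma_p},\qquad S=\bigcup_p\mathbb Z_p^{\sigma_p}\subseteq K.$$
Then $K\cong K^{\omega_1}$ is compact, torsion-free and zero-dimensional, of weight $\sigma$ and size $2^\sigma$. Also $|S|\le\kappa$ and $\sigma\le\kappa$.

Every closed subgroup containing $x=(x_p)_p$ contains each component $x_p$. Indeed, choose integers $k_n\equiv1\pmod{p^n}$ with $k_n\equiv0\pmod{q^n}$ for all primes $q\le n$ other than $p$. Then $k_nx\to x_p$. Thus $S$ is as required in Lemma 3.

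It remains to find $D$. View $K$ as a product of $\sigma$ factors, each of size $\mathfrak c$. It suffices to find at most $\kappa$ points that project onto every countable subproduct, since such a set is $G_\delta$-dense.

*Case 1: $\sigma$ is not a strong limit.* Then $\sigma\le2^{\sigma_p}$ for some $p$. The points of countable support will do, since their number is $\sigma^\omega\le2^{\sigma_p}\le\kappa$.

*Case 2: $\sigma$ is a strong limit.* We prove directly the instance of a theorem of Comfort and Robertson [CRo] that is needed. By hypothesis, some compact abelian group $L$ has a $G_\delta$-dense subgroup $P$ of size $\kappa$. From $\sigma\le\kappa\le2^{w(L)}$ we get $|\widehat L|=w(L)\ge\sigma$.

The rank of an uncountable abelian group equals its cardinality. So $\widehat L$ contains a direct sum of $\sigma$ nonzero cyclic groups. Grouping the summands gives a direct sum of $\sigma$ countably infinite groups. Dually, $L$ maps continuously onto a product $\prod_{i<\sigma}L_i$ of compact metrizable groups of size $\mathfrak c$.

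Points of a countable subproduct are $G_\delta$-sets, so the image of $P$ projects onto every countable subproduct. Arbitrary bijections between the $L_i$ and the factors of $K$ carry this image to the required set $D$.

Lemma 3 completes the proof. ∎

The same lemmas give [DGS, Theorems 2.11 and 2.12].

**Corollary 4.**

1. *For $\kappa>\mathfrak c$, the group $F_\kappa$ has a connected minimal group topology of weight $\sigma$ if and only if $\kappa=2^\sigma$. The topology can then be chosen pseudocompact.*
2. *The group $F_{\mathfrak c}$ has a minimal pseudocompact group topology if and only if $2^{\omega_1}=\mathfrak c$. The topology can then be chosen connected, or zero-dimensional.*

*Proof.* If $\kappa=2^\sigma$ with $\sigma$ uncountable, apply Lemma 3 with $D=S=K$, where $K$ is $\widehat{\mathbb Q}^{\,\sigma}$ or $\mathbb Z_2^\sigma$. The first choice gives a connected group $F$, since $\beta F=K$ is connected. The second gives a zero-dimensional group. This proves all the existence statements.

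For necessity in (1), note that $\sigma$ is uncountable and that the dual $X$ of the completion is torsion-free. So $X$ contains $\mathbb Z^{(\sigma)}$. This subgroup maps onto the divisible group $\mathbb Z(2^\infty)^{(\sigma)}$, and the map extends to $X$. Lemma 2 gives $\kappa\ge2^\sigma$, and so $\kappa=2^\sigma$.

For necessity in (2), a nonzero compact torsion-free abelian group has divisible dual. It therefore contains some $\mathbb Z_p$ and is not free. Pseudocompact groups of countable weight are compact, so the given topology has uncountable weight. Theorem A now gives $2^{\omega_1}\le\mathfrak c$. ∎
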